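\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,cite}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
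\newcommand{\LMO}{\operatorname{LMO}}
\newcommand{\PBLM}{\textnormal{\textsc{P-BLM}}}
\newcommand{\PACG}{\textnormal{\textsc{P-Adapt-CG}}}

\title{A Parallel Adaptive Conditional Gradient Method with Optimal Complexity for Nonconvex Optimization over Intersections of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the oracle complexity of Frank--Wolfe splitting, that is, of minimizing a smooth nonconvex function over the intersection of $B$ compact convex sets when each set is known only through its own linear minimization oracle. We give an adaptive method that calls the $B$ oracles in parallel and takes a relaxed step toward their answers. In $\cO(\rho^{-2}+\rho^{-1}\eta^{-2})$ iterations, it finds a point that lies within distance $\eta$ of every set and whose Frank--Wolfe gap over the intersection is at most $\rho$. This bound is independent of $B$ and requires no constraint qualification. We prove a matching lower bound for all randomized algorithms. In particular, for $\rho=\eta=\epsilon$, the optimal total number of linear minimizations is $\Theta(B\epsilon^{-3})$, even if the objective is given explicitly and the sets share a ball of constant radius. For convex objectives, the optimal number is $\Theta(B\epsilon^{-2})$.
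\end{abstract}

\section{Introduction}

This article presents a parallel adaptive conditional gradient method, called {\PACG}, and shows that it has optimal oracle complexity for the problem
\begin{equation}\label{eq:problem}
f^*=\min\{f(x): x\in\cF\},\qquad \cF:=X_1\cap\cdots\cap X_B .
\end{equation}
Here $B\ge2$, the sets $X_t\subset\R^n$ are compact, convex, and contained in a known ball $\cH$, and $f$ is a possibly nonconvex function with Lipschitz continuous gradient on $\cH$. The only access to $X_t$ is a \emph{linear minimization oracle} (LMO), which maps a vector $g$ to a minimizer $\LMO_t(g)$ of $\inner{g}{\cdot}$ over $X_t$.

Conditional gradient (Frank--Wolfe) methods \cite{FW56,Jaggi13} are used when linear minimization is much cheaper than projection, as happens for nuclear norm balls, spectrahedra, and many combinatorial polytopes. An intersection of such sets usually has no cheap LMO. Splitting methods therefore work with the individual oracles, and they accept a small violation of the constraints.

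Given tolerances $\rho>0$ and $\eta\ge0$, we seek a point $x\in\cH$ such that
\begin{equation}\label{eq:solution}
\cG(x):=\max_{u\in\cF}\inner{\nabla f(x)}{x-u}\le\rho,\qquad \max_{1\le t\le B}\dist(x,X_t)\le\eta .
\end{equation}
Such a point is called a \emph{$(\rho,\eta)$-stationary solution} of \eqref{eq:problem}, and a point satisfying the second inequality is called \emph{$\eta$-feasible}. The Frank--Wolfe gap $\cG$ refers to the true feasible set, not to a penalized problem. For a single set, $\cO(\rho^{-2})$ LMO calls give a $(\rho,0)$-stationary solution \cite{LJ16}. To our knowledge, it has been open whether this rate can be recovered for two or more sets, what the optimal rate is otherwise, and how it depends on $B$ and on the regularity of the intersection.

\paragraph{Contributions.}
We answer these questions. {\PACG} finds a $(\rho,\eta)$-stationary solution in
\begin{equation}\label{eq:rate}
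\cO\big(\rho^{-2}+\rho^{-1}\eta^{-2}\big)
\end{equation}
iterations, each of which calls every LMO once (Theorem~\ref{thm:main}). The result has the following features.
\begin{itemize}
\item \emph{No regularity and no dependence on $B$:} The intersection only has to be nonempty, so Lagrange multipliers need not exist. The constant in \eqref{eq:rate} does not depend on $B$, although \eqref{eq:solution} controls the distance to every set.
\item \emph{Optimality:} No randomized algorithm improves on \eqref{eq:rate}. If $\eta^2\le\rho$, then $\Omega(B\rho^{-1}\eta^{-2})$ LMO calls are needed in total, even when $f$ is known (Theorem~\ref{thm:lower}). Hence, in the worst case, no cyclic, random, or greedy order of calling the oracles saves more than a constant factor over the parallel one.
\item \emph{The exact effect of a Slater point:} If $\cF$ contains a known ball of radius $r$, the optimal bound is \eqref{eq:rate} with $\eta$ replaced by $\eta+r\rho$ (Corollary~\ref{cor:tight}). An exactly feasible point with gap $\rho$ thus costs $\Theta(Br^{-2}\rho^{-3})$ LMO calls.
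\item \emph{Adaptiveness and inexactness:} The method does not need the Lipschitz constant of $\nabla f$, has no penalty parameter, and solves its only auxiliary subproblem inexactly.
\end{itemize}
For convex $f$, a variant has objective error $\cO(k^{-2})$ and infeasibility $\cO(k^{-1/2})$ after $k$ iterations (Proposition~\ref{prop:convex}). Its $\cO(B\epsilon^{-2})$ LMO calls for accuracy $\epsilon$ are also optimal.

\paragraph{Related works.}
We first review splitting methods for convex and for nonconvex objectives. We then relate our techniques to earlier ones.

For convex $f$, conditional gradient steps have been combined with quadratic penalties and augmented Lagrangians in \cite{Gidel18,YFLC18,YFC19,CGALP20}. For general sets, the standard guarantee is $\cO(k^{-1/2})$ for both the objective and the infeasibility, under strong duality with a dual solution \cite{YFLC18,YFC19}. The feasibility problem for two sets is treated in \cite{BPW22}.

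For nonconvex $f$, Woodstock and Pokutta \cite{WP25} penalize the disagreement among $B$ copies of the variable and prove a rate for the averaged gaps of the penalized problems. Silveti-Falls, Molinari, and Woodstock \cite{FRAMES26} extend this smoothing approach and relate the smoothed gaps to the original problem. With penalty parameter $c$, the usual analysis needs $\cO(c\epsilon^{-2})$ iterations, where $c$ is of order $\epsilon^{-2}$ in general and of order $\epsilon^{-1}$ under a constraint qualification. The best rate we know of is that of the recent block-coordinate method \cite{BCFWS26}, for which the gap and the distance to the feasible set are $\cO(\sqrt{\ln k}/k^{1/3})$ along a subsequence. If $\dist(\cdot,\cF)$ is bounded by a multiple of $\max_t\dist(\cdot,X_t)$, then \eqref{eq:rate} gives the same exponent for these two quantities without the logarithm. For criterion \eqref{eq:solution}, it replaces the general penalty bound $\cO(\rho^{-2}\eta^{-2})$, and it equals the single-set bound as soon as $\eta\ge\sqrt\rho$. The LMO lower bounds that we know of, such as \cite{Jaggi13,Lan13,GL26}, concern one set and a convex objective.

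A related method is the parallel ADMM of Maia, Monteiro, and Silva \cite{MMS26}, which builds on \cite{KM24,MGMS24} and solves linearly constrained problems by block proximal steps. Its key idea is to keep two points. The unrelaxed block solutions $z$ supply the stationarity certificate and the multiplier increment, while the iterate moves only to $y+\tau(z-y)$, so that the error caused by simultaneous updates is of order $\tau^2$. An increment is accepted only if it passes a test, and inserting a Slater point into the block optimality conditions shows that accepted increments keep the multiplier bounded. We likewise relax parallel block steps, but use linear minimization and a different test. Each block has its own test, and the tests are imposed as \emph{constraints} on one additional block. Every feasible point passes all of them at once, which removes both the Slater condition and the dependence on $B$.

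Several other ingredients are classical. The inequality in our test is Blackwell's approachability condition \cite{Blackwell56}. Calling an LMO along a residual goes back to Gilbert \cite{Gilbert66}; it is used to follow an infeasible sequence in \cite{TJNO20,AN22} and to produce separating hyperplanes in \cite{GK22}. Replacing a set by a halfspace that contains it is the idea of relaxed projection methods \cite{Fukushima86}. Our lower bound uses the sparsity argument of \cite{Jaggi13,Lan13}, the decreasing offsets of \cite{NY83}, and hidden random directions as in \cite{WS16,CDHS20}. Its new part is a chain of $\Theta(1/\rho)$ levels, each of which is guarded by one unknown set.

\paragraph{Structure of the Paper.}
Subsection~\ref{sub:notation} fixes the notation. Section~\ref{sec:prelim} outlines the method and defines its inexactness criterion and the oracle model. Section~\ref{sec:main} states the method, its complexity, and the lower bounds. Sections~\ref{sec:proof.prop}--\ref{sec:proof.lower} contain the proofs, and Section~\ref{sec:conclusion} discusses what remains open. Appendix~\ref{app:convex} treats convex objectives.

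\subsection{Notation, Definitions, and Basic Facts}\label{sub:notation}

All norms are Euclidean, $\Ball(c,r)$ is the closed ball with center $c$ and radius $r\ge0$, and $\conv$ denotes the convex hull. We write $X:=X_1\times\cdots\times X_B$. The \emph{residual} of a pair $(x,y)\in\cH\times X$ is
\[
\cR(x,y):=\max_{1\le t\le B}\|y_t-x\| ,
\]
so that $\cR(x,y)\le\eta$ certifies that $x$ is $\eta$-feasible. If $\nabla f$ is $L$-Lipschitz continuous on $\cH$, then
\begin{equation}\label{eq:descent}
f(u)\le f(x)+\inner{\nabla f(x)}{u-x}+\frac L2\|u-x\|^2\qquad\forall x,u\in\cH .
\end{equation}
The function $\cG$ is continuous and is nonnegative on $\cF$, but it may be negative outside $\cF$. A point $x\in\cF$ has $\cG(x)=0$ exactly when $-\nabla f(x)$ is normal to $\cF$ at $x$. Thus, as $(\rho,\eta)\to0$, every accumulation point of $(\rho,\eta)$-stationary solutions is stationary for \eqref{eq:problem}, with no constraint qualification. If $f$ is convex, then $f(x)-f^*\le\cG(x)$, with equality when $f$ is affine.

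\section{Preliminaries}\label{sec:prelim}

This section has three parts: an outline of {\PACG}, the accuracy required of its subproblem, and the model in which complexity is measured.

\subsection{An overview of {\PACG}}

The method maintains a point $x\in\cH$ and one copy $y_t\in X_t$ for each set. The vector $q_t:=y_t-x$ serves as a scaled multiplier for the constraint $y_t=x$. An iteration has three steps.
\begin{enumerate}
\item[(i)] Compute $z_t=\LMO_t(q_t)$ for $t=1,\ldots,B$, in parallel.
\item[(ii)] Compute an approximate solution $z_0$ of the \emph{coordination subproblem}
\begin{equation}\label{eq:master}
\min_{u\in P}\ \inner{\nabla f(x)}{u},\qquad P:=\{u\in\cH:\ \inner{q_t}{z_t-u}\le0,\ \ t=1,\ldots,B\}.
\end{equation}
\item[(iii)] Choose a relaxation parameter $\tau\in(0,1]$ and move to
\begin{equation}\label{eq:relax}
x(\tau):=x+\tau(z_0-x),\qquad y_t(\tau):=y_t+\tau(z_t-y_t),\quad t=1,\ldots,B .
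\end{equation}
\end{enumerate}
Step (iii) changes the $t$-th multiplier to
\begin{equation}\label{eq:mult}
y_t(\tau)-x(\tau)=(1-\tau)q_t+\tau(z_t-z_0),
\end{equation}
which is a dampened multiplier update evaluated at the unrelaxed points. The constraints in \eqref{eq:master} prevent the increment $z_t-z_0$ from making an acute angle with $q_t$. It can therefore increase $\|q_t\|^2$ only by a term of order $\tau^2$.

\subsection{Inexact Solution Criterion for the Coordination Subproblem}

Subproblem \eqref{eq:master} only has to be solved in the following sense.

\begin{definition}\label{def:inexact}
For $\rho,\nu>0$, a point $z_0\in\cH$ is a $(\rho,\nu)$-solution of \eqref{eq:master} if
\begin{align}
\inner{q_t}{z_t-z_0}&\le\nu^2/2\qquad\forall t=1,\ldots,B,\label{eq:test}\\
\inner{\nabla f(x)}{z_0-u}&\le\rho/2\qquad\ \ \forall u\in P.\label{eq:opt}
\end{align}
\end{definition}

We call \eqref{eq:test} the \emph{multiplier tests}. Finding $z_0$ takes no oracle calls. Since $\cH$ will be centered at the origin, the search can be restricted to the span of $\nabla f(x),q_1,\ldots,q_B$. After $\cO(nB^2)$ arithmetic operations, \eqref{eq:master} becomes a convex program in at most $B+1$ variables. The ellipsoid method solves it in time polynomial in $B$ and logarithmic in the relative accuracies.

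\subsection{The Oracle Model}\label{sub:model}

For $B\ge2$ and $r\ge0$, let $\cC(B,r)$ be the class of instances of \eqref{eq:problem}, in all dimensions, such that
\[
\Ball(0,r)\subset X_t\subset\cH=\Ball(0,1)\ \ \forall t,\qquad \nabla f\text{ is $1$-Lipschitz continuous on }\cH,\qquad\|\nabla f(0)\|\le1 .
\]
An instance includes the rule by which its oracles break ties. An algorithm may be randomized, may do any amount of computation, and may call the LMOs and evaluate $(f,\nabla f)$ in any adaptive order. Its queries and its output need not lie in the span of earlier answers. It \emph{solves} a class to accuracy $(\rho,\eta)$ if, on every instance, it returns a $(\rho,\eta)$-stationary solution with probability at least $1/2$. Costs are worst-case counts. A \emph{round} consists of at most one call to each LMO and at most one evaluation of $(f,\nabla f)$.

\section{Algorithm and Main Results}\label{sec:main}

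Subsection~\ref{sub:PBLM} presents the subroutine for steps (i) and (ii), Subsection~\ref{sub:PACG} presents the whole method, and Subsection~\ref{sub:lower} states the lower bounds. The upper bounds use only the following assumptions:
\begin{enumerate}
\item[(A1)] each $X_t$ is a compact convex subset of $\cH=\Ball(0,R)$, where $R>0$ is known;
\item[(A2)] $\nabla f$ is $L$-Lipschitz continuous on $\cH$ for some $L>0$;
\item[(A3)] $\cF\neq\emptyset$.
\end{enumerate}
They involve the finite quantities
\begin{equation}\label{eq:constants}
D:=2R,\qquad \Delta:=\max_{\cH}f-\min_{\cH}f,\qquad G_f:=\max_{\cH}\|\nabla f\| .
\end{equation}
The tolerances passed to the method satisfy $\rho>0$ and $0<\eta\le D$.

\subsection{The {\PBLM}}\label{sub:PBLM}

The subroutine below performs one parallel block linear minimization.

\begin{algorithm}[H]
\caption{Subroutine {\PBLM}}
\begin{algorithmic}[1]
\Require $(x,y)\in\cH\times X$ and the tolerances $(\rho,\eta)$
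\Ensure $(z,\delta,\nu)$ as in Proposition~\ref{prop:PBLM}
\For{$t=1,\ldots,B$ \textbf{in parallel}}
\State $q_t\gets y_t-x$ and $z_t\gets\LMO_t(q_t)$
\EndFor
\State $\nu\gets\max\{\cR(x,y),\eta\}$
\State compute a $(\rho,\nu)$-solution $z_0$ of \eqref{eq:master}
\State $z\gets(z_0,z_1,\ldots,z_B)$ and $\delta\gets\inner{\nabla f(x)}{x-z_0}$
\State \Return $(z,\delta,\nu)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:PBLM}
Let $(x,y)\in\cH\times X$. Then {\PBLM} is well defined, and its output $(z,\delta,\nu)$ and the points in \eqref{eq:relax} have the following properties:
\begin{itemize}
\item[(a)] $\cG(x)\le\delta+\rho/2$;
\item[(b)] if $0\le\tau\le\nu^2/(2D^2)$, then $(x(\tau),y(\tau))\in\cH\times X$ and
\begin{equation}\label{eq:selfbound}
\cR(x(\tau),y(\tau))^2\le\Big(1-\frac\tau2\Big)\max\{\cR(x,y),\eta\}^2;
\end{equation}
\item[(c)] if $0\le\tau\le1$ and $\tau LD^2\le\delta$, then $f(x)-f(x(\tau))\ge\tau\delta/2$.
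\end{itemize}
\end{proposition}

The proof is in Section~\ref{sec:proof.prop}. Two points deserve mention. First, $\cG(x)$ is not directly available from the oracles, but (a) bounds it by a number read from the unrelaxed point, and (c) bounds that number by the decrease at the relaxed point. Second, (b) does not involve $f$. A residual of at most $\eta$ is preserved however strongly the objective pulls away from the sets, which is why no penalty parameter is needed.

\subsection{The {\PACG}}\label{sub:PACG}

We now state the method and its iteration complexity.

\begin{algorithm}[H]
\caption{{\PACG}}
\begin{algorithmic}[1]
\Require $\rho>0$ and $\eta\in(0,D]$
\Ensure $(x,y)$ as in Theorem~\ref{thm:main}
\State $x\gets0$, \ $y_t\gets\LMO_t(0)$ for $t=1,\ldots,B$, \ $\lambda\gets\eta^2/(2D^2)$
\For{$k=1,2,\ldots$}
\State $(z,\delta,\nu)\gets\PBLM(x,y)$
\If{$\nu>\eta$} \Comment{feasibility iteration}
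\State $\tau\gets\nu^2/(2D^2)$
\ElsIf{$\delta\le\rho/2$} \Comment{termination}
\State \Return $(x,y)$
\Else \Comment{descent iteration}
\While{$f(x)-f(x(\lambda))<\lambda\delta/2$}
\State $\lambda\gets\lambda/2$
\EndWhile
\State $\tau\gets\lambda$
\EndIf
\State $(x,y)\gets(x(\tau),y(\tau))$ \Comment{relaxed step \eqref{eq:relax}}
\EndFor
\end{algorithmic}
\end{algorithm}

The stepsize $\lambda$ is never reset. Thus each iteration is one round in the sense of Subsection~\ref{sub:model}, apart from one extra evaluation of $f$ for each halving of $\lambda$.

\begin{theorem}\label{thm:main}
Under (A1)--(A3), the following statements about {\PACG} hold:
\begin{itemize}
\item[(a)] it performs at most $4D^2/\eta^2$ feasibility iterations, and they precede all other iterations;
\item[(b)] it halves $\lambda$ at most $\log_2(1+2L\eta^2/\rho)$ times in total;
\item[(c)] it returns a pair $(x,y)\in\cH\times X$ with $\cG(x)\le\rho$ and $\cR(x,y)\le\eta$, and hence a $(\rho,\eta)$-stationary solution $x$ of \eqref{eq:problem}, in a number of iterations bounded by
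\begin{equation}\label{eq:bound}
1+\frac{4D^2}{\eta^2}+\Delta D^2\max\left\{\frac{8}{\rho\eta^2},\ \frac{16L}{\rho^2}\right\}.
\end{equation}
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof.main}. The same proof covers two variants. First, suppose that only the root mean square of the distances is to be bounded. One may then replace the maximum in $\cR$ by a root mean square, and the $B$ inequalities in \eqref{eq:master} and \eqref{eq:test} by their averages. The subproblem has a single linear constraint, and an iteration takes $\cO(nB)$ arithmetic operations.

Second, constraints $x\in\cH$ and $A_tx\in X_t$ with linear maps $A_t$, including affine equations, are handled by setting $q_t=y_t-A_tx$. One replaces $z_t-u$ and $z_t-z_0$ by $z_t-A_tu$ and $z_t-A_tz_0$, and takes $D\ge2R$ large enough to bound the distances between points of $X_t$ and points of $A_t\cH$.

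A known Slater point converts the output into a feasible point.

\begin{cor}\label{cor:feasible}
Suppose that $\Ball(\bar x,r)\subset\cF$ with $r>0$, and let $(x,y)$ be the output of {\PACG}. Then $\hat x:=(rx+\eta\bar x)/(r+\eta)$ belongs to $\cF$ and satisfies $\cG(\hat x)\le\rho+(G_f+LD)D\eta/r$.
\end{cor}

\begin{proof}
For every $t$, the inequality $\|x-y_t\|\le\eta$ gives
\[
\hat x=\frac{r}{r+\eta}\,y_t+\frac{\eta}{r+\eta}\Big(\bar x+\frac r\eta(x-y_t)\Big)\in X_t .
\]
Moreover, $\|\hat x-x\|\le D\eta/r$. The bound on the gap follows because, for every $u\in\cF$,
\begin{align*}
\inner{\nabla f(\hat x)}{\hat x-u}-\inner{\nabla f(x)}{x-u}
&=\inner{\nabla f(\hat x)}{\hat x-x}+\inner{\nabla f(\hat x)-\nabla f(x)}{x-u}\\
&\le(G_f+LD)\|\hat x-x\|.\qedhere
\end{align*}
\end{proof}

\subsection{Lower Bounds and Optimality}\label{sub:lower}

The next result, proved in Section~\ref{sec:proof.lower}, shows that these bounds cannot be improved.

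\begin{theorem}\label{thm:lower}
There are absolute constants $\alpha_0,\epsilon_0\in(0,1)$ with the following property. Let $B\ge2$, $r\in[0,1/8]$, $\rho\in(0,\epsilon_0]$, and $\eta\in[0,1]$ be such that
\[
\bar\eta:=\eta+r\rho>0 .
\]
Then solving $\cC(B,r)$ to accuracy $(\rho,\eta)$ requires:
\begin{itemize}
\item[(a)] at least $\alpha_0B/(\rho\bar\eta^2)$ LMO calls if $\bar\eta^2\le\rho$, even when $f$ and $X_B$ are given explicitly;
\item[(b)] at least $\alpha_0B/\bar\eta^2$ LMO calls if $\bar\eta\le\epsilon_0$, even when $f$ is affine and $f$ and $X_B$ are given explicitly;
\item[(c)] at least $\alpha_0/\rho^2$ evaluations of $(f,\nabla f)$, even when every $X_t$ is the unit ball.
\end{itemize}
\end{theorem}

Statement (a) is the main one, and (b) is its one-level case. Statement (c) is a direct consequence of \cite{CDHS20}. Combining the two theorems gives the complexity of the problem.

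\begin{cor}[Optimal complexity]\label{cor:tight}
For parameters as in Theorem~\ref{thm:lower}, the least number of rounds needed to solve $\cC(B,r)$ to accuracy $(\rho,\eta)$ is
\[
\Theta\left(\frac1{\rho^2}+\frac1{\rho(\eta+r\rho)^2}\right).
\]
If $(\eta+r\rho)^2\le\rho$, the least total number of LMO calls is $\Theta\big(B\rho^{-1}(\eta+r\rho)^{-2}\big)$. All implied constants are absolute.
\end{cor}

\begin{proof}
On $\cC(B,r)$ we have $L=1$, $D=2$, $G_f\le2$, and $\Delta\le4$. If $\eta\ge r\rho$, run {\PACG} with tolerances $(\rho,\eta)$. Otherwise, run it with $(\rho/2,r\rho/16)$ and apply Corollary~\ref{cor:feasible} with $\bar x=0$, which gives a $(\rho,0)$-stationary solution. Since $\max\{\eta,r\rho\}\ge\bar\eta/2$, Theorem~\ref{thm:main} yields both upper bounds.

If $\bar\eta^2\le\rho$, the term $\rho^{-1}\bar\eta^{-2}$ is the larger one. Both lower bounds then follow from Theorem~\ref{thm:lower}(a), because a round contains at most $B$ LMO calls. If $\bar\eta^2>\rho$, the term $\rho^{-2}$ is the larger one, and Theorem~\ref{thm:lower}(c) applies.
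\end{proof}

\section{Proof of Proposition~\ref{prop:PBLM}}\label{sec:proof.prop}

The proof rests on the following lemma, which is also used in Appendix~\ref{app:convex}.

\begin{lemma}\label{lem:outer}
Let $q_t\in\R^n$ and $z_t=\LMO_t(q_t)$ for $t=1,\ldots,B$. Then the set $P$ in \eqref{eq:master} is compact and convex, and it contains $\cF$.
\end{lemma}

\begin{proof}
The set $P$ is the intersection of a closed ball with sets defined by linear inequalities. If $u\in\cF$, then $u\in\cH$ by (A1). For every $t$, we also have $\inner{q_t}{z_t}\le\inner{q_t}{u}$, because $u\in X_t$ and $z_t$ minimizes $\inner{q_t}{\cdot}$ over $X_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PBLM}]
By Lemma~\ref{lem:outer} and (A3), problem \eqref{eq:master} has an exact solution. This solution satisfies \eqref{eq:test} and \eqref{eq:opt}, so {\PBLM} is well defined.

(a) For $u\in\cF\subset P$, inequality \eqref{eq:opt} gives
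\[
\inner{\nabla f(x)}{x-u}=\delta+\inner{\nabla f(x)}{z_0-u}\le\delta+\rho/2 .
\]

(b) Since $\nu\le D$, we have $\tau\le1/2$, and $(x(\tau),y(\tau))\in\cH\times X$ by convexity. Fix $t$. Using \eqref{eq:mult}, the test \eqref{eq:test}, and the bounds $\|q_t\|\le\nu$ and $\|z_t-z_0\|\le D$, we obtain
\begin{align*}
\|y_t(\tau)-x(\tau)\|^2
&=(1-\tau)^2\|q_t\|^2+2\tau(1-\tau)\inner{q_t}{z_t-z_0}+\tau^2\|z_t-z_0\|^2\\
&\le(1-\tau)^2\nu^2+\tau(1-\tau)\nu^2+\tau^2D^2=(1-\tau)\nu^2+\tau^2D^2 .
\end{align*}
Now \eqref{eq:selfbound} follows from $\tau D^2\le\nu^2/2$.

(c) By \eqref{eq:descent}, $f(x(\tau))\le f(x)-\tau\delta+L\tau^2D^2/2\le f(x)-\tau\delta/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof.main}

We count the two kinds of iterations separately. Let $(x^k,y^k)$ be the pair after $k$ iterations and let $\cR_k:=\cR(x^k,y^k)$. Since $\lambda\le\eta^2/(2D^2)$ at all times, every step satisfies $\tau\le\nu^2/(2D^2)$. Hence Proposition~\ref{prop:PBLM}(b) applies to every step, and all pairs lie in $\cH\times X$.

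\begin{lemma}\label{lem:feas}
If $\cR_{k-1}\le\eta$ and iteration $k$ does not terminate, then $\cR_k\le\eta$. If $\cR_{k-1}>\eta$, then $k<4D^2/\eta^2$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:selfbound}. Suppose that $\cR_{k-1}>\eta$. By the first claim, $\cR_i>\eta$ for all $i\le k-1$, so iterations $1,\ldots,k$ are feasibility iterations. For $1\le i\le k-1$, inequality \eqref{eq:selfbound} gives
\[
\cR_i^2\le\cR_{i-1}^2\Big(1-\frac{\cR_{i-1}^2}{4D^2}\Big),\qquad\text{and hence}\qquad
\frac1{\cR_i^2}\ge\frac1{\cR_{i-1}^2}+\frac1{4D^2}.
\]
Since $\cR_0\le D$, we conclude that $\eta^{-2}>\cR_{k-1}^{-2}\ge k/(4D^2)$.
\end{proof}

\begin{lemma}[Sufficient decrease]\label{lem:decrease}
After every halving, $\lambda>\rho/(4LD^2)$. Consequently, every descent iteration $k$ satisfies
\[
f(x^{k-1})-f(x^k)\ge\frac\rho4\min\left\{\frac{\eta^2}{2D^2},\ \frac{\rho}{4LD^2}\right\}.
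\]
\end{lemma}

\begin{proof}
In a descent iteration, $\delta>\rho/2$. By Proposition~\ref{prop:PBLM}(c), $\lambda$ is halved only if $\lambda LD^2>\delta>\rho/2$, which proves the first claim. Thus the while loop ends, and $\lambda$ never falls below the displayed minimum. The accepted step decreases $f$ by at least $\lambda\delta/2\ge\lambda\rho/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (a) is Lemma~\ref{lem:feas}. If $\lambda$ is halved $H\ge1$ times, then Lemma~\ref{lem:decrease} gives $2^{-H}\eta^2/(2D^2)>\rho/(4LD^2)$, which proves (b).

By (a), the descent iterations are consecutive, so their decreases sum to at most $\Delta$. By Lemma~\ref{lem:decrease}, their number is at most the last term in \eqref{eq:bound}. Adding the feasibility iterations and the final iteration gives \eqref{eq:bound}. At termination, $\cR(x,y)\le\eta$ and $\delta\le\rho/2$, so $\cG(x)\le\rho$ by Proposition~\ref{prop:PBLM}(a).
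\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:proof.lower}

We build random sets around a path with $J$ hidden orthogonal edges $d_1,\ldots,d_J$. Each vertex of the path, except the last, is represented in the sets by perturbed copies. One unknown set, the \emph{owner} of the vertex, has too few copies for the perturbations to average out. Lemma~\ref{lem:hide} shows that discovering $d_J$ takes $\Omega(BJ/\bar\eta^2)$ calls. Lemmas~\ref{lem:repr}--\ref{lem:gap} show that no solution can be produced without discovering it.

Throughout the construction, $B\ge2$, $r\in[0,1/8]$, and the scalar $h$ and the integer $J\ge1$ satisfy
\begin{equation}\label{eq:params}
\max\{\rho,\bar\eta\}\le\frac1{4000},\qquad h\ge2000\,\bar\eta,\qquad Jh^2\le\frac14 .
\end{equation}
Define
\begin{equation}\label{eq:sizes}
m:=B-1,\quad N:=\lfloor(1000\bar\eta)^{-2}\rfloor,\quad K:=mJN,\quad \kappa:=\frac{\bar\eta}{JK},\quad \gamma:=\min\Big\{\frac{\kappa}{J+2},\frac h{32}\Big\},
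\end{equation}
and fix an integer $M\ge8(K+1)(J+mJK)/\gamma^2$.

\paragraph{The hidden data.}
Write a point as $x=(\xi,w,a)\in\R\times\R^{JM}\times\R^{mJKM}$, and split the coordinates of $w$ and of $a$ into groups of size $M$. In each group, choose one standard basis vector uniformly at random. This gives orthonormal \emph{hidden vectors}
\[
d_l\in\R^{JM}\quad(1\le l\le J),\qquad e_{tji}\in\R^{mJKM}\quad(1\le t\le m,\ \ 0\le j<J,\ \ 1\le i\le K),
\]
which we also regard as vectors of the whole space. For each \emph{level} $j=0,\ldots,J-1$, choose an owner $o_j$ uniformly in $\{1,\ldots,m\}$. All these choices are independent.

\paragraph{The sets.}
For $t\le m$, let $N_{tj}:=N$ if $t=o_j$ and $N_{tj}:=K$ otherwise. Consider the lexicographically ordered index set
\[
I_t:=\{(j,i):0\le j<J,\ 1\le i\le N_{tj}\}\cup\{(J,1)\}.
\]
With the convention $e_{tJ1}:=0$, define for $(j,i)\in I_t$ the center and the radius
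\[
c_{tji}:=\Big(\frac12,\ h\sum_{l=1}^jd_l,\ \frac12e_{tji}\Big),\qquad \varrho_{ji}:=\kappa\,(JK+1-jK-i)\in[0,\bar\eta].
\]
The radii decrease by at least $\kappa$ from each index of $I_t$ to the next. The sets are
\begin{align*}
X_t&:=\conv\Big(\Ball(0,r)\cup\bigcup_{(j,i)\in I_t}\Ball(c_{tji},\varrho_{ji})\Big),\qquad t=1,\ldots,m,\\
X_B&:=\conv\Big(\Ball(0,r)\cup\{(1/2,w,0):\|w\|\le1/2\}\Big).
\end{align*}
They are compact and convex, and they contain $\Ball(0,r)$. They lie in the unit ball because $\sqrt3/2+\bar\eta\le1$. All of them contain the point
\[
u^*:=\Big(\frac12,\ h\sum_{l=1}^Jd_l,\ 0\Big).
\]

\paragraph{The oracles.}
The set $X_B$ is not random, and we fix any LMO for it. For $t\le m$, list the balls defining $X_t$, with $\Ball(0,r)$ first and the others in the order of $I_t$. Given $g\ne0$, the oracle selects the first ball $\Ball(c,\varrho)$ that minimizes the \emph{value} $\inner gc-\varrho\|g\|$, and returns $c-\varrho g/\|g\|$. Given $g=0$, it returns $0$. This is an exact LMO for $X_t$.

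\begin{lemma}\label{lem:hide}
Let $f$ be independent of the hidden data, and consider an algorithm that makes at most $K/32$ LMO calls and returns $x=(\xi,w,a)\in\Ball(0,1)$. Then $\inner w{d_J}<h/16$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
By conditioning on its random seed, we may assume that the algorithm is deterministic. We run it against a simulator that discloses the hidden data gradually. The simulator keeps a level $p$ and counters $n_1,\ldots,n_m$, all initially zero. It answers calls to $X_B$ and to $f$ truthfully, and it treats a call to $X_t$ with $t\le m$ as follows.
\begin{enumerate}
\item Increase $n_t$ by one and disclose $e_{tpn_t}$.
\item Answer as the true oracle would if the list of balls of $X_t$ ended at the index $(p,n_t)$.
\item If $n_t=N$, disclose whether $o_p=t$; we call this a \emph{trial}. If $o_p=t$, the trial \emph{succeeds}: disclose $d_{p+1}$ and all vectors $e_{t'pi}$ of level $p$, increase $p$ by one, and reset all counters to zero.
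\end{enumerate}
The simulation stops if $p$ reaches $J$. In step~2 we have $(p,n_t)\in I_t$, since $n_t\le K$ always and $n_t\le N$ when $t=o_p$. Each answer depends only on disclosed data, and so does the choice of what is disclosed next. Therefore, conditionally on the history, each undisclosed hidden vector is uniform in its group, and $o_p$ is uniform among the indices not yet tried at level $p$.

We first bound the probability that $p$ reaches $J$. There are at most $K/(32N)=mJ/32$ trials. The $k$-th trial of a level succeeds with conditional probability $1/(m-k+1)$, which is at most $2/m$ if $k\le\lceil m/2\rceil$. Hence the expected number of successes among such trials is at most $J/16$. Any other success ends a level with more than $m/2$ trials, and there are at most $J/16$ such levels. The final value of $p$ thus has expectation at most $J/8$. By Markov's inequality, it equals $J$ with probability at most $1/8$.

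Next, let $E$ be the following event in the simulated run: whenever $g$ is an LMO query or the output, $|\inner ge|\le\gamma\|g\|$ for every hidden vector $e$ that is undisclosed when $g$ is chosen. At most $\gamma^{-2}$ coordinates of $g$ exceed $\gamma\|g\|$ in absolute value. So each pair $(g,e)$ violates the condition with conditional probability at most $1/(M\gamma^2)$. By the union bound and the choice of $M$, the event $E$ fails with probability at most $1/8$.

We claim that, on $E$, the simulated answers are the true ones. Consider a query $g\ne0$ to $X_t$, and let $(j,i)\in I_t$ come after $(p,n_t)$. Then
\[
c_{tji}-c_{tpn_t}=\Big(0,\ h\sum_{l=p+1}^jd_l,\ \frac12(e_{tji}-e_{tpn_t})\Big).
\]
This is a combination of at most $J+2$ hidden vectors, all undisclosed when $g$ was chosen, with coefficients of absolute value at most $1/2$. Its inner product with $g$ is therefore at least $-\kappa\|g\|/2$. Since $\varrho_{ji}\le\varrho_{pn_t}-\kappa$, the ball with index $(j,i)$ has a strictly larger value than the ball with index $(p,n_t)$. The true oracle does not select it, which proves the claim.

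With probability at least $3/4$, the event $E$ holds and $p$ stays below $J$. In that case, the true and simulated runs coincide by induction on the calls, and $d_J$ is undisclosed when $x$ is chosen. Hence $\inner w{d_J}\le\gamma\|x\|\le h/32$.
\end{proof}

The remaining lemmas hold for every realization of the hidden data. Set $\sigma:=2\bar\eta$ and, for $x=(\xi,w,a)$, write
\begin{equation}\label{eq:coords}
\zeta:=\frac12-\xi,\qquad v_l:=\inner w{d_l},\qquad \omega:=\sigma+4r(\zeta+\sigma).
\end{equation}
The next lemma says that $\zeta$ controls how much weight a nearly feasible point can place on the ball $\Ball(0,r)$.

\begin{lemma}\label{lem:repr}
If $x$ is $\eta$-feasible, then $\zeta+\sigma\ge0$ and $\|a\|\le\omega$. Moreover, for every $t\le m$, there are weights $\mu_{ji}\ge0$, $(j,i)\in I_t$, such that
\begin{equation}\label{eq:repr}
1-4(\zeta+\sigma)\le\sum_{(j,i)\in I_t}\mu_{ji}\le1,\qquad \Big\|x-\sum_{(j,i)\in I_t}\mu_{ji}c_{tji}\Big\|\le\omega .
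\end{equation}
\end{lemma}

\begin{proof}
Let $t\le m$. The point of $X_t$ nearest to $x$ is a convex combination of one point from each ball. Let $\theta$ be the weight of $\Ball(0,r)$ and let $\mu_{ji}$ be the other weights. Since $\eta\le\bar\eta$ and $\varrho_{ji}\le\bar\eta$,
\[
\Big\|x-\sum\mu_{ji}c_{tji}\Big\|\le\sigma+\theta r .
\]
Comparing first coordinates gives $\xi\le(1-\theta)/2+\sigma+\theta r$, that is, $\zeta+\sigma\ge\theta(1/2-r)\ge\theta/4$. This proves $\zeta+\sigma\ge0$ and \eqref{eq:repr}. The same argument applies to $X_B$, with a single center of the form $(1/2,w',0)$. It shows that $x$ is within $\omega$ of a point whose last component is zero, so $\|a\|\le\omega$.
\end{proof}

The owners prevent a nearly feasible point from sitting at a vertex of the path.

\begin{lemma}\label{lem:middle}
Suppose that $x$ is $\eta$-feasible, $\zeta\le26(\rho+\bar\eta)$, and $v_J<h/16$. Then $v_l\in[h/16,15h/16]$ for some $l\in\{1,\ldots,J\}$.
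\end{lemma}

\begin{proof}
By \eqref{eq:params}, $r\rho\le\bar\eta$, and $r\le1/8$, we have
\begin{equation}\label{eq:omega}
4(\zeta+\sigma)\le104\rho+112\bar\eta\le\frac18,\qquad \omega\le2\bar\eta+104r\rho+112r\bar\eta\le120\bar\eta\le\frac h{16}.
\end{equation}
Assume that the conclusion is false. Let $j\in\{0,\ldots,J-1\}$ be the smallest index with $v_{j+1}<h/16$, so that either $j=0$ or $v_j>15h/16$. Take the weights of Lemma~\ref{lem:repr} for the set $t=o_j$, and let $\Lambda_l$ be the total weight of the levels $l,\ldots,J$.

By \eqref{eq:repr} and \eqref{eq:omega}, $\Lambda_0\ge7/8$ and $|v_l-h\Lambda_l|\le h/16$ for $l\ge1$. Hence $\Lambda_j\ge7/8$ and $\Lambda_{j+1}\le1/8$. Since $t$ owns level $j$, this gives $\sum_{i=1}^N\mu_{ji}\ge3/4$. By orthonormality and the Cauchy--Schwarz inequality, the last component of the combination in \eqref{eq:repr} has norm at least
\[
\frac12\Big(\sum_{i=1}^N\mu_{ji}^2\Big)^{1/2}\ge\frac3{8\sqrt N}\ge375\bar\eta .
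\]
By Lemma~\ref{lem:repr}, the same norm is at most $\|a\|+\omega\le2\omega\le240\bar\eta$, a contradiction.
\end{proof}

We now choose an objective whose gap is large in the middle of each edge. Let $\varphi:\R\to\R$ satisfy $\varphi(0)=0$ and $\varphi'(s)=\max\{0,\min\{s,h-s\}\}$, and define
\begin{equation}\label{eq:hard.f}
f(x):=\beta\zeta+\frac{\zeta^2}2-\sum_{k=1}^{JM}\varphi(w_k),\qquad \beta:=\frac{\rho}{2(\rho+\bar\eta)} .
\end{equation}
This function does not depend on the hidden data. Its gradient is $1$-Lipschitz continuous and $\|\nabla f(0)\|=\beta+1/2\le1$, so the instance belongs to $\cC(B,r)$.

\begin{lemma}\label{lem:gap}
Suppose that $\bar\eta^2\le\rho$, $h=2000\sqrt\rho$, and $f$ is as in \eqref{eq:hard.f}. Then every $(\rho,\eta)$-stationary solution $x$ satisfies $v_J\ge h/16$.
\end{lemma}

\begin{proof}
Let $w^\perp$ be the part of $w$ orthogonal to $d_1,\ldots,d_J$. By \eqref{eq:repr}, $\|w^\perp\|\le\omega$. Since $r\le1/8$ and $\zeta+\sigma\ge0$, we have $0\le\omega\le(3\sigma+\zeta)/2$, and so $\omega^2\le3\sigma^2+\zeta^2$ by the Cauchy--Schwarz inequality.

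Let $S:=\sum_{l=1}^J\varphi'(v_l)(h-v_l)$, which is a sum of nonnegative terms. Recall that the $d_l$ are standard basis vectors and note that $\varphi'(s)s\le s^2$ for all $s$. Since $u^*\in\cF$,
\[
\rho\ge\inner{\nabla f(x)}{x-u^*}\ge\beta\zeta+\zeta^2+S-\|w^\perp\|^2\ge\beta\zeta+S-3\sigma^2 .
\]
As $3\sigma^2=12\bar\eta^2\le12\rho$, it follows that $\beta\zeta+S\le13\rho$. Using $S\ge0$ and then $\zeta\ge-\sigma$, we obtain
\[
\zeta\le\frac{13\rho}\beta=26(\rho+\bar\eta),\qquad S\le13\rho+\beta\sigma\le14\rho .
\]
If $v_J<h/16$, then Lemma~\ref{lem:middle} gives an index $l$ with $v_l\in[h/16,15h/16]$. The corresponding term of $S$ is at least $(h/16)^2=15625\rho$, a contradiction.
\end{proof}

For statement (c), we use the following known result. The function $\psi$ is the one denoted by $\hat f_{T;U}$ in \cite{CDHS20}, which is the sum of $\|\cdot\|^2/10$ and a $23\sqrt T$-Lipschitz function.

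\begin{proposition}[{\cite[Sections 4 and 5]{CDHS20}}]\label{prop:CDHS}
There is an absolute constant $\ell\ge1$ such that, for every integer $T\ge1$, there are a dimension $n$ and a random function $\psi:\R^n\to\R$ with the following properties. The gradient $\nabla\psi$ is $\ell$-Lipschitz continuous, and $\|\nabla\psi(u)-u/5\|\le23\sqrt T$ for all $u$. For every randomized algorithm that evaluates $(\psi,\nabla\psi)$, with probability at least $3/4$, its first $T$ query points all satisfy $\|\nabla\psi\|>1/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\epsilon_0\le4000^{-2}$.

(a) Set $h=2000\sqrt\rho$ and $J=\lfloor1/(4h^2)\rfloor\ge1$. Then \eqref{eq:params} holds because $\bar\eta\le\sqrt\rho\le1/4000$. Let $f$ be as in \eqref{eq:hard.f}. By Lemmas~\ref{lem:hide} and~\ref{lem:gap}, an algorithm with at most $K/32$ LMO calls fails on the random instance with probability at least $3/4$. Hence it fails with at least this probability on some fixed instance. The claim follows because
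\[
K=mJN\ge\frac B2\cdot\frac1{8h^2}\cdot\frac1{2(1000\bar\eta)^2},
\]
which is an absolute multiple of $B/(\rho\bar\eta^2)$.

(b) Set $h=1/2$, $J=1$, and $f(x)=\zeta$. Then \eqref{eq:params} holds and the instance belongs to $\cC(B,r)$. A $(\rho,\eta)$-stationary solution satisfies $\zeta=\inner{\nabla f(x)}{x-u^*}\le\rho$. If it had $v_1<h/16$, Lemma~\ref{lem:middle} would give $v_1\ge h/16$. So every solution has $v_1\ge h/16$, and we conclude from Lemma~\ref{lem:hide} as in (a), now with $K=mN$.

(c) Let every $X_t$ be the unit ball. Let $\psi$ be as in Proposition~\ref{prop:CDHS} with $T=\lfloor(3/(3680\,\ell\rho))^2\rfloor$, which is at least $2$ if $\epsilon_0$ is small enough. Set $s=460\sqrt T$ and $f(x)=\psi(sx)/(\ell s^2)$. Then $\nabla f$ is $1$-Lipschitz continuous and $\|\ell\nabla f(x)-x/5\|\le1/20$. Thus the instance belongs to $\cC(B,r)$, and $\inner{\nabla f(x)}x\ge0$ whenever $\|x\|\ge1/4$. It follows that, for every $x$,
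\[
\cG(x)=\inner{\nabla f(x)}x+\|\nabla f(x)\|\ge\frac34\|\nabla f(x)\|=\frac{3\|\nabla\psi(sx)\|}{4\ell s}.
\]
Consider an algorithm with at most $T-1$ evaluations, and regard its output $x$ as one more query. With probability at least $3/4$, we have $\cG(x)>3/(8\ell s)\ge\rho$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For nonconvex objectives, passing from one set to two raises the number of linear minimizations from $\cO(\epsilon^{-2})$ to $\Theta(\epsilon^{-3})$. Further sets add no parallel rounds, and a Slater point does not change the exponent.

Some questions are left open. The lower bounds use a dimension that grows polynomially with $B$ and the inverse tolerances, so faster rates may hold in fixed dimension or for special sets. When $\bar\eta^2>\rho$, Corollary~\ref{cor:tight} determines the number of rounds, but not the number of LMO calls needed if gradients are free. Finally, we have not optimized the constants or tested the method numerically.

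\appendix

\section{An Accelerated Variant for Convex Objectives}\label{app:convex}

The residual estimate does not depend on which point of $P$ is chosen. For convex $f$, we may therefore choose it by an accelerated gradient step in the form of \cite{AT06,Tseng08}. This variant uses the constant $L$ and solves its subproblem exactly.

Start from $x^0=z_0^0=0$ and any $y^0\in X$. At iteration $k\ge1$, set $q_t^{k-1}=y_t^{k-1}-x^{k-1}$ and $z_t^k=\LMO_t(q_t^{k-1})$, and let $P_k$ be the corresponding set in \eqref{eq:master}. With $\tau_k=2/(k+1)$, compute
\[
\tilde x^k=(1-\tau_k)x^{k-1}+\tau_kz_0^{k-1},\qquad
z_0^k=\operatorname*{argmin}_{u\in P_k}\Big\{\inner{\nabla f(\tilde x^k)}u+\frac Lk\|u-z_0^{k-1}\|^2\Big\}.
\]
Then obtain $(x^k,y^k)$ from $(x^{k-1},y^{k-1})$ by \eqref{eq:relax} with $z=z^k$ and $\tau=\tau_k$.

\begin{proposition}\label{prop:convex}
Assume (A1)--(A3) and that $f$ is convex on $\cH$. Then, for every $k\ge1$,
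\[
f(x^k)-f^*\le\frac{2LR^2}{k(k+1)},\qquad \cR(x^k,y^k)^2\le\frac{2D^2}{k+1}.
\]
\end{proposition}

\begin{proof}
Let $W_k:=k(k+1)/2$, so that $W_k\tau_k=k$ and $W_k(1-\tau_k)=W_{k-1}$. By \eqref{eq:mult},
\[
W_kq_t^k=W_{k-1}q_t^{k-1}+k(z_t^k-z_0^k).
\]
The two terms on the right have a nonpositive inner product because $z_0^k\in P_k$. Hence $W_k^2\|q_t^k\|^2\le D^2\sum_{i=1}^ki^2\le D^2kW_k$, which is the second bound.

Let $x^*$ solve \eqref{eq:problem}, so that $x^*\in P_k$ by Lemma~\ref{lem:outer}. Let $f_k$ be the linearization of $f$ at $\tilde x^k$, which satisfies $f_k\le f$ on $\cH$. We use \eqref{eq:descent}, the identity $x^k-\tilde x^k=\tau_k(z_0^k-z_0^{k-1})$, and the bound $\tau_k/2\le1/k$, followed by the strong convexity of the subproblem. This gives
\begin{align*}
f(x^k)&\le(1-\tau_k)f(x^{k-1})+\tau_k\Big[f_k(z_0^k)+\frac Lk\|z_0^k-z_0^{k-1}\|^2\Big]\\
&\le(1-\tau_k)f(x^{k-1})+\tau_k\Big[f^*+\frac Lk\big(\|x^*-z_0^{k-1}\|^2-\|x^*-z_0^k\|^2\big)\Big].
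\end{align*}
Subtracting $f^*$, multiplying by $W_k$, and summing yields $W_k(f(x^k)-f^*)\le L\|x^*\|^2\le LR^2$.
\end{proof}

On the convex instances of $\cC(B,r)$, this variant finds an $\epsilon$-feasible point with $f(x)-f^*\le\epsilon$ in $\cO(B\epsilon^{-2})$ LMO calls. Since $\cG=f-f^*$ for affine $f$, Theorem~\ref{thm:lower}(b) shows that this order is optimal.

\end{document}
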